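# Completing the square once: a short proof of the Li–Hu–Feng–Ge weight distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Hu, Feng and Ge determined the weight distribution of a family of cyclic codes whose duals have arbitrarily many zeros. Their proof reduces the problem to the known spectrum of the Hermitian forms graph. We give a short, self-contained proof. One double count yields a one-term recurrence that determines the weights and their frequencies together. The proof uses no characters, graphs, classification of forms or matrix rank. It works over every finite field and for both parities of the parameter $m$.

## 1. The theorem

Let $q$ be a prime power and let $m\ge1$. Put
$$F=\mathbb F_q,\qquad K=\mathbb F_{q^2},\qquad E=\mathbb F_{q^{2m}},\qquad n=q^{2m}-1,$$
and let $\pi$ be a primitive element of $E$. Let $h(X)$ be the product of the minimal polynomials over $F$ of the elements
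$$\pi^{-(q^k+1)},\qquad 1\le k\le m,\quad k\text{ odd}.$$
Let $C$ be the cyclic code with parity-check polynomial $h$, that is,
$$C=\Big\{(c_0,\dots,c_{n-1})\in F^n:\ h(X)\sum_s c_sX^s\equiv0 \pmod{X^n-1}\Big\}.$$
Throughout, write
$$b=-q,\qquad {m\brack j}_b=\prod_{l=0}^{j-1}\frac{b^m-b^l}{b^j-b^l}.$$

**Theorem.** *The code $C$ has dimension $m^2$. Its nonzero weights are*
$$w_j=(q^{2m}-q^{2m-1})(1-b^{-j}),\qquad 1\le j\le m,$$
*and the number of codewords of weight $w_j$ is*
$$f_j={m\brack j}_b\ \prod_{l=0}^{j-1}(-b^m-b^l).$$
*The minimum distance is $(q^{2m}-q^{2m-1})(1-q^{-2})$ if $m\ge2$, and $q^2-1$ if $m=1$.*

When $q=p$ is prime and $m$ is odd, $C$ is the code $\mathcal C_{(p,m)}$ of Li, Hu, Feng and Ge [1], and $-b^m=p^m$. This case is their main theorem. Their minimum-distance formula is stated for all odd $m$, but it needs the exception above: for $m=1$ the weight $w_2$ does not occur. The extension to all $q$ and $m$ is due to Zhou, Zhang, Ding and Xiong [2].

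## 2. Earlier proofs and what is new

**The spectral proof.** Both [1] and [2] express the weights as character sums and interpret these sums as eigenvalues of a Cayley graph. They show, using a Moore determinant, that this graph is isomorphic to the Hermitian forms graph. They then quote its eigenvalues and multiplicities, found by Stanton [3], from the theory of distance-regular graphs [4, Corollary 8.4.4]. The enumeration itself is contained in that quotation.

Schmidt [5, Appendix] later gave a short elementary derivation of the eigenvalues. It takes as known the number of Hermitian matrices of each rank, and these numbers are the frequencies $f_j$.

**The proof by rank.** A more direct proof can be assembled from classical results. I have not seen it written out for this cyclic code, but it is the fairest benchmark. One first identifies the codewords with Hermitian forms; compare the trace descriptions in [5, §4]. Three further results are then needed.

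1. Every Hermitian form of rank $j$ is equivalent to $z_1^{q+1}+\dots+z_j^{q+1}$ (Bose and Chakravarti [6]).
2. A formula for the number of zeros of this diagonal form [6]. See also Mercier [7] for an approach by exponential sums, with applications to codes.
3. A formula for the number of Hermitian matrices of rank $j$, which goes back to Carlitz and Hodges [8]. Such formulas are usually proved from the orders of the classical groups, or from a three-term recurrence obtained by bordering a matrix.

**What is new.** The contribution of this paper is the proof. Lemma 2 below replaces the quoted spectrum in the first proof, and all three results in the second.

The idea is to count each form once for every vector at which it does not vanish. Then only forms with a nonzero leading coefficient need to be examined, and for these one can always complete the square. There is no degenerate case. Each form has been overcounted by exactly its weight, and the same completed square computes that weight. The resulting recurrence has a single term, so the product formula for $f_j$ follows by multiplication.

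The individual devices are old. Completing the square is classical, and Schmidt [5, Appendix] applies it to Hermitian matrices inside a character sum. The double count is the one behind Prange's theorem on transitive codes [9, §7.6]; it also resembles the usual induction for the order of a unitary group. Lemma 1 follows the familiar description of punctured Reed–Muller codes as cyclic codes [10]. I have not found the recurrence of Lemma 2, or a proof of the theorem along these lines, in the literature.

## 3. The proof

We use only the following textbook facts.

* For $a\in F^*$, the equation $t^{q+1}=a$ has exactly $q+1$ solutions in $K$.
* Every $K$-linear map $E\to K$ has the form $x\mapsto \operatorname{Tr}_{E/K}(\beta x)=\sum_{r=0}^{m-1}(\beta x)^{q^{2r}}$ for some $\beta\in E$.
* A polynomial over $K$ of degree less than $q^2$ in each variable is determined by its values.
* $\dim C=\deg\gcd(h,X^n-1)\le\deg h$.

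Write $\bar z=z^q$ for $z\in K$. Let $\mathcal H_d$ be the set of *Hermitian forms* in $d$ variables, that is, the functions $Q:K^d\to F$ given by
$$Q(z)=\sum_{i,j=1}^d a_{ij}z_i\bar z_j,\qquad a_{ij}\in K,\quad a_{ji}=\overline{a_{ij}}.$$
In particular, $\mathcal H_0=\{0\}$. The monomials $z_iz_j^q$ are distinct and $q+1<q^2$, so $Q$ determines its coefficients. Hence $|\mathcal H_d|=q^d(q^2)^{\binom d2}=q^{d^2}$.

The *weight* $\operatorname{wt}Q$ is the number of $z\in K^d$ with $Q(z)\ne0$. For any real number $w$, let $A_d(w)$ be the number of forms of weight $w$ in $\mathcal H_d$.

### The codewords are the Hermitian forms

**Lemma 1.** *Identify $E$ with $K^m$ by choosing a basis. Then $Q\mapsto(Q(\pi^s))_{0\le s<n}$ is a weight-preserving bijection from $\mathcal H_m$ to $C$.*

*Proof.* Since $Q(0)=0$, the map is injective and preserves weights.

Each coordinate $z_i$ of $x\in E$ is a $K$-linear function of $x$. It is therefore an $E$-linear combination of powers $x^{q^u}$ with $u$ even, and $\bar z_j$ is a combination of powers $x^{q^v}$ with $v$ odd. So the word $(Q(\pi^s))_s$ is an $E$-linear combination of words $(\gamma^s)_s$, where $\gamma=\pi^{q^u+q^v}$ and $u-v$ is odd.

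Now $u-v\equiv\pm k\pmod{2m}$ for some odd $k$ with $1\le k\le m$. Thus $\gamma$ is conjugate over $F$ to $\pi^{q^k+1}$, and $1-\gamma X$ divides $h$. Since $(1-\gamma X)\sum_{s<n}\gamma^sX^s=1-X^n$, the word $(Q(\pi^s))_s$ lies in $C$.

Finally, the $\lfloor m/2\rfloor$ factors of $h$ with $k<m$ each have degree at most $2m$. For odd $m$, the remaining factor has degree at most $m$, because $\pi^{q^m+1}\in\mathbb F_{q^m}$. So $\deg h\le m^2$ and $|C|\le q^{m^2}=|\mathcal H_m|$. The map is therefore onto. ∎

### The double count

**Lemma 2.** *If $d\ge1$ and $w=(q^2-1)q^{2d-2}-qw'$, then*
$$w\,A_d(w)=(q^{2d}-1)(q-1)q^{2d-2}\,A_{d-1}(w').\tag{1}$$

*Proof.* The left side counts the pairs $(Q,z)\in\mathcal H_d\times K^d$ with $\operatorname{wt}Q=w$ and $Q(z)\ne0$. Invertible linear substitutions permute $\mathcal H_d$ and preserve weights. So each of the $q^{2d}-1$ nonzero vectors $z$ occurs in equally many pairs, and it suffices to count the pairs with $z=(1,0,\dots,0)$.

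Write vectors as $(t,y)\in K\times K^{d-1}$. A form has a unique expression
$$Q(t,y)=a\,t\bar t+\bar t\,\ell(y)+t\,\overline{\ell(y)}+S(y),$$
where $a\in F$, the map $\ell:K^{d-1}\to K$ is linear, and $S\in\mathcal H_{d-1}$. The condition $Q(1,0)\ne0$ says that $a\ne0$. Putting $L=\ell/a$ and $R=S-aL\bar L$, we complete the square:
$$Q(t,y)=a\,(t+L(y))^{q+1}+R(y).\tag{2}$$
This change of parameters is reversible. So the forms with $Q(1,0)\ne0$ correspond bijectively to the triples $(a,L,R)$ with $a\in F^*$, $L$ linear and $R\in\mathcal H_{d-1}$.

For fixed $y$, the right side of (2) vanishes for one value of $t$ if $R(y)=0$, and for $q+1$ values otherwise. Thus $Q$ has $q^{2d-2}+q\operatorname{wt}R$ zeros, and
$$\operatorname{wt}Q=(q^2-1)q^{2d-2}-q\operatorname{wt}R.\tag{3}$$
Hence $\operatorname{wt}Q=w$ exactly when $\operatorname{wt}R=w'$. There are $q-1$ choices for $a$, $q^{2d-2}$ for $L$, and $A_{d-1}(w')$ for $R$. ∎

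### Proof of the theorem

Put $w_{d,j}=(q-1)q^{2d-1}(1-b^{-j})$. For fixed $d$ these numbers are distinct, and
$$w_{d,0}=0,\qquad w_{d,j}=(q^2-1)q^{2d-2}-q\,w_{d-1,j-1}.\tag{4}$$
By (1), a nonzero number $w$ is a weight in $\mathcal H_d$ if and only if the corresponding $w'$ is a weight in $\mathcal H_{d-1}$. By (4) and induction from $\mathcal H_0=\{0\}$, the weights in $\mathcal H_d$ are exactly $w_{d,0},\dots,w_{d,d}$.

For $1\le j\le d$, dividing (1) by $w_{d,j}$ gives
$$A_d(w_{d,j})=\frac{q^{2d}-1}{q(1-b^{-j})}\,A_{d-1}(w_{d-1,j-1}).$$
Start at $d=m$ and apply this $j$ times, ending at $A_{m-j}(0)=1$. Since $q=-b$, we obtain
$$A_m(w_{m,j})=\prod_{l=0}^{j-1}\frac{q^{2m-2l}-1}{q(1-b^{l-j})}
=\prod_{l=0}^{j-1}b^{\,j-1-2l}\,\frac{(b^m-b^l)(-b^m-b^l)}{b^j-b^l}=f_j.$$
The middle equality holds factor by factor. The last holds because the exponents $j-1-2l$ sum to zero.

Since $w_{m,j}=w_j$, Lemma 1 now gives the dimension and the weight distribution of $C$. Among $j\ge1$, the number $b^{-j}$ is largest at $j=2$. So the minimum distance is $w_2$ if $m\ge2$, and $w_1=q^2-1$ if $m=1$. ∎

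## 4. An example and two consequences

Nothing in this section is needed for the proof.

**Example.** For $q=3$, the recurrence (1) gives the following weight enumerators.

| $d$ | $w$ | $wA_d(w)$ | weight enumerator of $\mathcal H_d$ |
|---|---|---|---|
| 1 | $8-3w'$ | $16\,A_0(w')$ | $1+2x^8$ |
| 2 | $72-3w'$ | $1440\,A_1(w')$ | $1+20x^{72}+60x^{48}$ |
| 3 | $648-3w'$ | $117936\,A_2(w')$ | $1+182x^{648}+5460x^{432}+14040x^{504}$ |

The last row agrees with the enumerator of the $[728,9,432]$ code given in [1].

The counting results on which the earlier proofs depend now follow from ours.

**Counting by rank.** By (2), every nonzero form becomes $a\,t^{q+1}+R(y)$, with $a\ne0$, after an invertible substitution. Its rank is then $1+\operatorname{rank}R$. By (3), (4) and induction, a form of rank $j$ in $\mathcal H_m$ has weight $w_{m,j}$. This is the Bose–Chakravarti point count. These weights are distinct, so there are exactly $f_j$ Hermitian $m\times m$ matrices of rank $j$. This is the Carlitz–Hodges formula.

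**The spectrum of the Hermitian forms graph.** This graph is the Cayley graph on the additive group of Hermitian $m\times m$ matrices whose connection set consists of the matrices of rank one. Each such matrix equals $\bar z^{\mathsf T}z$ for exactly $q+1$ row vectors $z\neq0$.

Fix a nontrivial additive character $\psi$ of $F$. The characters of the group are $B\mapsto\psi(\operatorname{tr}(MB))$, one for each Hermitian matrix $M$. So the graph has one eigenvalue
$$\frac1{q+1}\sum_{z\ne0}\psi(Q(z))$$
for each $Q\in\mathcal H_m$. Since $Q(\lambda z)=\lambda^{q+1}Q(z)$, a form takes all nonzero values equally often. A form of weight $w_{m,j}$ therefore contributes the eigenvalue
$$\frac1{q+1}\Big(q^{2m}-1-w_{m,j}-\frac{w_{m,j}}{q-1}\Big)=\frac{(-q)^{2m-j}-1}{q+1}.$$
Its multiplicity is $f_j$ for $0\le j\le m$, where $f_0=1$. This is the spectrum quoted in [1] and [2].
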